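\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[all]{xy}
\usepackage[letterpaper, margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\inv}{^{-1}}
\newcommand{\units}{^{(0)}}
\newcommand{\ra}{\rightarrow}
\newcommand{\calG}{\mathcal G}
\newcommand{\calH}{\mathcal H}
\newcommand{\calC}{\mathcal C}
\newcommand{\calS}{\mathcal S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\kk}{\mathrm{KK}}
\newcommand{\ind}{\mathrm{Ind}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\E}{\underline{E}}

\title{A short proof of the going-down principle for \'etale groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

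\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of Mao's going-down principle for second countable Hausdorff \'etale groupoids and arbitrary going-down functors. The original proof approximates the classifying space for proper actions by Rips complexes and then subdivides them. We use instead a partition of unity to map a cocompact proper space into a finite Milnor join of proper \'etale spaces. The map lands in a locally compact subspace whose strata are already products. This removes the need for spaces of measures, groupoid simplicial complexes, barycentric subdivision and the slice theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\calG$ be a second countable locally compact Hausdorff \'etale groupoid and $A$ be a separable $\calG$-$C^*$-algebra. The Baum--Connes assembly map compares $K_*(A\rtimes_r\calG)$ with the topological K-theory
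\[K^{top}_*(\calG;A)=\varinjlim_{Z\subseteq \E\calG}\kk^\calG_*(C_0(Z),A).\]
Here $\E\calG$ is the classifying space for proper actions, and the limit is taken over its $\calG$-compact subsets. A going-down principle says that a natural map between such limits is an isomorphism as soon as it is one for suitable proper subgroupoids.

Chabert, Echterhoff and Oyono-Oyono \cite{CEO} proved this for locally compact groups, in the axiomatic setting of going-down functors. B\"onicke \cite{Bon} and B\"onicke--Dell'Aiera \cite{BD} treated ample groupoids, building on work of Tu \cite{Tu12}. For general \'etale groupoids, B\"onicke and Proietti \cite[Theorem 4.4]{BP} obtained the case of a Kasparov product $K^{top}_*(\calG;A)\ra K^{top}_*(\calG;B)$ by localizing the triangulated category $\kk^\calG$. The statement for all going-down functors is due to Mao. The definitions are recalled in section \ref{sec functors}.

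\begin{thm}\label{main}
\textnormal{\cite[Theorem 1.2]{Mao}}
Let $\calG$ be a second countable locally compact Hausdorff \'etale groupoid, and let $\Lambda:F\ra G$ be a going-down transformation between going-down functors for $\calG$. Assume that $\Lambda^n_\calH(C_0(\calH\units))$ is bijective for every proper open subgroupoid $\calH\subseteq\calG$ and every $n\in\Z$. Then the induced map
\[\varinjlim_{Z\subseteq \E\calG}F^n_\calG(C_0(Z))\ra\varinjlim_{Z\subseteq \E\calG}G^n_\calG(C_0(Z))\]
between the limits over the $\calG$-compact subsets of $\E\calG$ is bijective for every $n\in\Z$.
\end{thm}

The purpose of this paper is to give a simpler proof of theorem \ref{main}. The only earlier proof that we know in this generality is that of \cite{Mao}, which replaces $\E\calG$ by Rips complexes. These are spaces of measures with the weak-* topology, and they are studied through a theory of groupoid simplicial complexes subject to two extra hypotheses. Since $\calG$ may permute the vertices of a simplex, the open simplices of a given dimension need not form a product. One therefore passes to the barycentric subdivision, and has to prove that it has the same realization and inherits the hypotheses \cite[Section 3]{Mao}. The zero-dimensional case is then settled by a slice theorem and a Mayer--Vietoris argument. A shortcut due to Skandalis is recorded in \cite[Section 5.3]{Mao}, but it uses an isomorphism on general $\calH$-spaces, whereas theorem \ref{main} assumes one only on $\calH\units$.

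We replace the simplicial theory by the following statement, whose proof takes about two pages.

\begin{thm}\label{geometric}
Every proper $\calG$-compact $\calG$-space admits a $\calG$-map to a proper $\calG$-compact $\calG$-space $P$ which has a finite filtration by closed invariant subsets
\[\emptyset=P_0\subseteq P_1\subseteq\cdots\subseteq P_l=P,\qquad P_j\setminus P_{j-1}\cong C_j\times\R^{d_j}.\]
Here each $C_j$ is a $\calG$-compact subset of a proper \'etale $\calG$-space, the homeomorphisms are equivariant, and $\calG$ acts trivially on $\R^{d_j}$.
\end{thm}

The space $P$ lies in a finite join. The factors of a join are numbered, so no vertices are permuted and nothing has to be subdivided. The topology of a join is defined by its coordinates, so continuity can be read off from formulas. Moreover, we never compare the spaces $P$ with one another. It is enough that the inclusion of each $\calG$-compact subset of $\E\calG$ factors, up to homotopy, through one of them.

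Several ingredients are borrowed. The join and its topology are Milnor's \cite{Mil}, and Baum, Connes and Higson \cite{BCH} use joins to construct the universal proper space of a group. The auxiliary space $\widetilde Z$ in section \ref{sec join} is a version of Segal's space associated with a covering \cite{Seg}. The space of finite subsets in section \ref{sec fin} occurs in \cite[Section 3]{Mao} as a space of barycenters. Lemma \ref{sheet} is the argument used for compact open sets in the proof of \cite[Theorem 4.6]{BD}. Induction over a filtration is common to \cite{Bon,BD,Mao}, and the passage from open to closed subsets in proposition \ref{etale good} follows \cite[Section 5.2]{Mao}. Our contribution is to cut a locally compact cocompact space out of the join, and to see that it can take the place of the Rips complexes.

Section 2 contains two elementary lemmas on proper actions. In section 3 we prove theorem \ref{geometric}, and in section 4 we deduce theorem \ref{main}. Besides the axioms and the universal property of $\E\calG$, the proofs use only general topology and the five lemma.

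\section*{Notations}

Throughout, $\calG$ is a second countable locally compact Hausdorff \'etale groupoid with range and source maps $r,s$. For $O\subseteq\calG\units$ we put $\calG_O=s\inv(O)$. A \emph{$\calG$-space} is a second countable locally compact Hausdorff space with a continuous left action of $\calG$. All anchor maps are written $\rho$. A \emph{$\calG$-map} is a continuous equivariant map. Intervals and simplices carry the trivial action.

\section{Preliminaries}

\subsection{Proper actions}

A subset of a $\calG$-space $Z$ is \emph{$\calG$-compact} if it equals $\calG K$ for some compact $K$. This property passes to closed invariant subsets, to finite unions and to images under $\calG$-maps. The space $Z$ is \emph{\'etale} if $\rho$ is a local homeomorphism. It is \emph{proper} if $(\gamma,z)\mapsto(\gamma z,z)$ is a proper map $\calG\times_{s,\rho}Z\ra Z\times Z$. Equivalently, the set
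\[T(K,L)=\{\gamma\in\calG:\gamma K\cap L\neq\emptyset\},\]
which is closed for all compact $K,L\subseteq Z$, is always compact. A groupoid is proper if it acts properly on its unit space. Left multiplication makes $\calG$ a proper \'etale $\calG$-space.

\begin{lem}\label{proper}
Let $Y$ be a proper $\calG$-space.
\begin{enumerate}
\item The $\calG$-compact subsets of $Y$ are closed.
\item If $f:Z\ra Y$ is a $\calG$-map of $\calG$-spaces, then $Z$ is proper. If $Z$ is also $\calG$-compact, then $f$ is a proper map.
\item If $q:Y\ra Z$ is a proper surjective $\calG$-map of $\calG$-spaces, then $Z$ is proper.
\item The orbit space $Y/\calG$ is Hausdorff.
\end{enumerate}
\end{lem}

\begin{proof}
Let $K$ and $L$ denote compact sets.

(1) The set $\calG K\cap L=T(K,L)K\cap L$ is compact for every $L$, so $\calG K$ is closed.

(2) We have $T(K,L)\subseteq T(f(K),f(L))$. If $Z=\calG K$ and $L\subseteq Y$, then $f\inv(L)$ is a closed subset of the compact set $T(f(K),L)K$.

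(3) We have $T(K,L)=T(q\inv(K),q\inv(L))$.

(4) The orbit map is open because $\calG$ is \'etale. The orbit relation is closed in $Y\times Y$ because it is the image of a proper map.
\end{proof}

In particular, if $Y$ is proper and \'etale and $I$ is a non-empty finite set, then the fiber product $Y^{[I]}$ over $\calG\units$ of copies of $Y$ indexed by $I$ is proper and \'etale.

The classifying space $\E\calG$ is a proper $\calG$-space to which every proper $\calG$-space admits a $\calG$-map, unique up to $\calG$-homotopy. For its existence see \cite[Proposition 6.15]{Tu99}. No particular model will be used.

\subsection{Local structure of proper \'etale spaces}

Call an open subset $V$ of an \'etale $\calG$-space a \emph{sheet} if $\rho|_V$ is injective. The sheets cover the space, and an open subset of a sheet is a sheet.

\begin{lem}\label{sheet}
Let $V$ be a sheet in a proper \'etale $\calG$-space $Y$. Then $\calG V$ is open in $Y$, and it is equivariantly homeomorphic to $\calG_{\calH\units}/\calH$ for some proper open subgroupoid $\calH\subseteq\calG$.
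\end{lem}

\begin{proof}
Let $O=\rho(V)$ and let $\sigma:O\ra V$ be the inverse of $\rho|_V$. The $\calG$-map
\[\pi:\calG_O\ra Y,\qquad \pi(\gamma)=\gamma\,\sigma(s(\gamma)),\]
has image $\calG V$. It is open, since $\rho$ and $\rho\circ\pi=r$ are local homeomorphisms. Put
\[\calH=\pi\inv(V)=\{\gamma\in\calG: s(\gamma),r(\gamma)\in O,\ \gamma\,\sigma(s(\gamma))=\sigma(r(\gamma))\}.\]
This is an open subgroupoid with unit space $O$. It is proper because $\calH\cap s\inv(K)\cap r\inv(L)=T(\sigma(K),\sigma(L))$ for compact $K,L\subseteq O$. Finally, $\pi(\gamma)=\pi(\gamma')$ if and only if $\gamma'\in\gamma\calH$. Hence $\pi$ induces a homeomorphism $\calG_O/\calH\ra\calG V$.
\end{proof}

\section{Joins of \'etale spaces}

We first map a proper $\calG$-compact space to a proper \'etale space locally. Then we interpolate between the local maps.

\subsection{Space of finite subsets}\label{sec fin}

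For $k\geqslant1$, let $Q_k$ be the space of $k$-tuples of distinct elements of $\calG$ with a common range. It is an invariant open subset of a fiber power of $\calG$, hence a proper \'etale $\calG$-space. The symmetric group $S_k$ acts freely on $Q_k$ by $\calG$-maps. So $Q_k\ra Q_k/S_k$ is a finite covering, in particular open and proper. It follows that $Q_k/S_k$ is an \'etale $\calG$-space, and it is proper by lemma \ref{proper}(3). Therefore
\[\Fin(\calG)=\bigsqcup_{k\geqslant1}Q_k/S_k\]
is a proper \'etale $\calG$-space. Its points are the non-empty finite subsets of the fibers of $r$.

\begin{lem}\label{local maps}
A proper $\calG$-compact $\calG$-space $Z$ is covered by finitely many invariant open subsets, each of which admits a $\calG$-map to $\Fin(\calG)$.
\end{lem}

\begin{proof}
Write $Z=\calG K$ with $K$ compact, and choose $c\in C_c(Z,[0,1])$ equal to $1$ on $K$. For $0<a<1$, the level set $c\inv(a)$ is compact, so
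\[U_a=Z\setminus\calG\, c\inv(a)\]
is invariant and open by lemma \ref{proper}(1). Orbits are countable, so on each orbit $c$ omits some value in $(0,1)$. Thus the sets $U_a$ cover $Z$. Finitely many of them cover $K$, and hence $Z$. For $z\in U_a$ put
\[f(z)=\{\gamma\in r\inv(\rho(z)):c(\gamma\inv z)>a\}.\]
This set is non-empty, and $f(\eta z)=\eta f(z)$ whenever $s(\eta)=\rho(z)$.

To see that $f(z)$ is finite and depends continuously on $z$, consider the projection
\[p:\{(\gamma,z)\in\calG\times_{r,\rho}U_a:c(\gamma\inv z)>a\}\ra U_a,\]
whose fiber over $z$ is $f(z)$. Its domain is open in $\calG\times_{r,\rho}U_a$, so $p$ is a local homeomorphism. By the definition of $U_a$, the domain is unchanged if $>$ is replaced by $\geqslant$. So for compact $L\subseteq U_a$, the set $p\inv(L)$ is closed in the compact set $T(\operatorname{supp}c,L)\times L$. Being a proper local homeomorphism, $p$ is a finite covering. This means that locally $f(z)=\{\gamma_1(z),\dots,\gamma_k(z)\}$ for a continuous map $(\gamma_1,\dots,\gamma_k)$ into some $Q_k$. Hence $f:U_a\ra\Fin(\calG)$ is a $\calG$-map.
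\end{proof}

\subsection{Fiberwise joins}\label{sec join}

Fix $m\geqslant1$ and let $\Delta=\{t\in[0,1]^m:\sum_i t_i=1\}$. For a non-empty $I\subseteq\{1,\dots,m\}$, let
\[\Delta_I=\{t\in\Delta:t_i>0\text{ if and only if }i\in I\}\cong\R^{|I|-1}\]
be the corresponding open face.

\begin{defn}
The $m$-fold \emph{fiberwise join} of a $\calG$-space $Y$ is the set $J$ of ordered formal sums $t_1y_1+\cdots+t_my_m$. Here $t\in\Delta$, a point $y_i\in Y$ is specified exactly when $t_i>0$, and the specified points have a common anchor. We give $J$ the coarsest topology for which the coordinates
\[t:J\ra\Delta,\qquad y_i:\{t_i>0\}\ra Y\]
are continuous. The groupoid acts by $\gamma\sum_i t_iy_i=\sum_i t_i(\gamma y_i)$.
\end{defn}

The space $J$ is Hausdorff and second countable, and a map into $J$ is continuous if and only if its coordinates are. The anchor map equals $\rho\circ y_i$ on the open set $\{t_i>0\}$. Hence the anchor map and the action are continuous. The coordinates also give equivariant homeomorphisms
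\begin{equation}\label{strata}
t\inv(\Delta_I)\cong Y^{[I]}\times\Delta_I.
\end{equation}
In general $J$ is not locally compact, so we keep only the part of it that a given cover requires.

\begin{proof}[Proof of theorem \ref{geometric}]
Let $Z$ be proper and $\calG$-compact, and put $Y=\Fin(\calG)$. By lemma \ref{local maps}, there are invariant open sets $U_1,\dots,U_m$ covering $Z$ and $\calG$-maps $f_i:U_i\ra Y$. The space $Z/\calG$ is compact Hausdorff. Pulling back a partition of unity and its supports, we obtain an invariant continuous map $\varphi:Z\ra\Delta$ and closed invariant subsets $Z_i$ of $Z$, such that $Z_i\subseteq U_i$ and $\varphi_i$ vanishes outside $Z_i$.

The set
\[\widetilde Z=\{(z,t)\in Z\times\Delta:\text{for each }i,\ t_i=0\text{ or }z\in Z_i\}\]
is closed and invariant in $Z\times\Delta$, so it is a proper $\calG$-compact $\calG$-space. Let $J$ be the $m$-fold fiberwise join of $Y$, and define
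\[q:\widetilde Z\ra J,\qquad q(z,t)=\sum_i t_if_i(z),\qquad P=q(\widetilde Z).\]
The coordinates of $q$ are continuous, so $q$ is a $\calG$-map. The required $\calG$-map $Z\ra P$ is $z\mapsto q(z,\varphi(z))$.

Claim: $P$ is a proper $\calG$-compact $\calG$-space. Every point of $P$ has a neighborhood of the form
\[W=\{p\in P:t_i(p)\geqslant\epsilon,\ y_i(p)\in L\}\]
for some $i$, some $\epsilon>0$ and some compact $L\subseteq Y$. Its preimage is
\[q\inv(W)=\widetilde Z\cap\big((f_i|_{Z_i})\inv(L)\times\{t\in\Delta:t_i\geqslant\epsilon\}\big).\]
This is compact, because $f_i|_{Z_i}$ is proper by lemma \ref{proper}(2). Hence $W=q(q\inv(W))$ is compact, and $P$ is locally compact. A compact subset of $P$ is covered by finitely many such sets $W$, so $q:\widetilde Z\ra P$ is a proper map. Now $P$ is proper by lemma \ref{proper}(3), and it is $\calG$-compact as an image of $\widetilde Z$. This proves the claim.

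List the non-empty subsets of $\{1,\dots,m\}$ as $I_1,\dots,I_l$ in order of non-decreasing size. Then $\Delta_{I_1}\cup\dots\cup\Delta_{I_j}$ is closed in $\Delta$, so its preimage $P_j$ under $t:P\ra\Delta$ is closed and invariant. Under \eqref{strata}, the difference $P_j\setminus P_{j-1}$ corresponds to $C_j\times\Delta_{I_j}$, where $C_j$ is the image of the $\calG$-map
\[(f_i)_{i\in I_j}:\bigcap_{i\in I_j}Z_i\ra Y^{[I_j]}.\]
Thus $C_j$ is a (possibly empty) $\calG$-compact subset of a proper \'etale $\calG$-space.
\end{proof}

\begin{ex}
Let $\calG=\Z$ act on $Z=\R$ by translation. We can run the construction with $Y=\Z$, taking $f_1(z)=\lfloor z\rfloor$ on $\R\setminus\Z$ and $f_2(z)=\lfloor z+\frac12\rfloor$ on $\R\setminus(\Z+\frac12)$. Then $J$ is the complete bipartite graph on two copies of $\Z$. The subspace $P$ is the line that joins each $n$ in the first copy to $n$ and $n+1$ in the second.
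\end{ex}

\section{Going-down principle}

\subsection{Going-down functors}\label{sec functors}

We use the definitions of \cite[Section 5.1]{Mao}. Let $\calS(\calG)$ consist of $\calG$ and its proper open subgroupoids. For $\calH\in\calS(\calG)$, let $\calC(\calH)$ be the category of algebras $C_0(Z)$, with $Z$ a proper $\calH$-space, and equivariant *-homomorphisms. For $\calH_1\subseteq\calH_2$ in $\calS(\calG)$, the induction functor $\ind_{\calH_1}^{\calH_2}$ sends $C_0(Z)$ to $C_0((\calH_2)_{\calH_1\units}\times_{\calH_1}Z)$. In particular,
\begin{equation}\label{induced}
\ind_\calH^\calG C_0(\calH\units)=C_0(\calG_{\calH\units}/\calH).
\end{equation}

\begin{defn}
A \emph{going-down functor} $F$ consists of contravariant additive functors $F^n_\calH$ from $\calC(\calH)$ to abelian groups, for $\calH\in\calS(\calG)$ and $n\in\Z$, subject to the following axioms.
\begin{enumerate}
\item Each $F^n_\calH$ is homotopy invariant.
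\item Each extension $0\ra I\ra A\ra A/I\ra0$ in $\calC(\calH)$ gives a sequence $F^n_\calH(A/I)\ra F^n_\calH(A)\ra F^n_\calH(I)$ that is exact at the middle term.
\item There are natural suspension isomorphisms $F^{n+1}_\calH(A)\cong F^n_\calH(A\otimes C_0(\R))$.
\item For $\calH_1\subseteq\calH_2$, there are natural induction isomorphisms $F^n_{\calH_1}\cong F^n_{\calH_2}\circ\ind_{\calH_1}^{\calH_2}$, which commute with suspension.
\end{enumerate}
A \emph{going-down transformation} $\Lambda:F\ra G$ consists of natural transformations $\Lambda^n_\calH:F^n_\calH\ra G^n_\calH$ that commute with the suspension and induction isomorphisms.
\end{defn}

Fix such a $\Lambda$. For a proper $\calG$-space $Z$, abbreviate $F^n_\calG(C_0(Z))$ to $F^n(Z)$, and likewise for $G$. These groups are covariant for proper $\calG$-maps and contravariant for inclusions of invariant open subsets. We call $Z$ \emph{good} if $\Lambda:F^n(Z)\ra G^n(Z)$ is bijective for all $n$. The empty space is good. By the suspension axiom, $Z$ is good if and only if $Z\times\R$ is good.

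The next lemma is the usual mapping cone argument (see \cite[Section 21.4]{Bla} and \cite[Lemma 4.3]{BD}). We include the proof for completeness.

\begin{lem}\label{two of three}
Let $C$ be a closed invariant subset of a proper $\calG$-space $Z$, and let $U=Z\setminus C$. If two of $C,Z,U$ are good, then so is the third.
\end{lem}

\begin{proof}
Let $h$ be $F^n$ or $G^n$. By homotopy invariance, $h$ vanishes on any product with a half-open interval. Put
\[M=(Z\times\{0\})\cup(C\times[0,1)),\qquad N=(Z\times[0,1])\setminus(C\times\{1\}).\]
The set $U=U\times\{0\}$ is open in $M$ with complement $C\times[0,1)$, so the map $e:h(M)\ra h(U)$ is injective. It factors as $h(M)\ra h(N)\ra h(U)$, where the second map is induced by $C_0(U)\ra C_0(N)$, $a\mapsto a\otimes1$. The first map is onto because $M$ is closed in $N$ with complement $U\times(0,1]$. The second is onto because restriction to $U\times\{1\}$ is a left inverse of $a\mapsto a\otimes 1$. So $e$ is bijective. In particular, $M$ is good if and only if $U$ is.

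Now $Z=Z\times\{0\}$ is closed in $M$ with complement $C\times(0,1)\cong C\times\R$. Identifying $h(M)$ with $h(U)$ through $e$, we get an exact sequence $h(C)\ra h(Z)\ra h(U)\ra h(C\times\R)$. The same construction for the pair $Z\subseteq M$ extends it to an exact sequence
\[h(C)\ra h(Z)\ra h(U)\ra h(C\times\R)\ra h(Z\times\R).\]
The arrows are composed of maps induced by morphisms of $\calC(\calG)$ and inverses of such maps, so they commute with $\Lambda$. By the five lemma, if $C$ and $Z$ are good, then $U$ is good.

If $Z$ and $U$ are good, this first implication applied to $Z\subseteq M$ shows that $C\times\R$, and hence $C$, is good. If $C$ and $U$ are good, the second implication applied to $Z\subseteq M$ shows that $Z$ is good.
\end{proof}

\subsection{Proof of the going-down principle}

From now on $\Lambda$ satisfies the hypothesis of theorem \ref{main}.

\begin{prop}\label{etale good}
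Every $\calG$-compact subset $C$ of a proper \'etale $\calG$-space $Y$ is good.
\end{prop}

\begin{proof}
For every sheet $V\subseteq Y$, the space $\calG V$ is good by lemma \ref{sheet}, formula \eqref{induced}, the induction axiom and the hypothesis. Let $D\subseteq Y$ be closed and invariant. Then $\calG V\setminus D=\calG(V\setminus D)$ is good, since $V\setminus D$ is again a sheet. So $\calG V\cap D$ is good by lemma \ref{two of three}.

Choose sheets $V_1,\dots,V_k$ with $C\subseteq\calG V_1\cup\dots\cup\calG V_k$, and put $D_j=C\setminus(\calG V_1\cup\dots\cup\calG V_j)$. These sets are closed and invariant in $Y$, with $D_0=C$ and $D_k=\emptyset$. Each difference $D_{j-1}\setminus D_j=\calG V_j\cap D_{j-1}$ is good. By lemma \ref{two of three} and descending induction, every $D_j$ is good.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Let $Z\subseteq\E\calG$ be $\calG$-compact, and take $Z\ra P$ as in theorem \ref{geometric}. Each $P_j\setminus P_{j-1}$ is good by proposition \ref{etale good} and suspension. Hence $P$ is good by lemma \ref{two of three}.

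Choose a $\calG$-map $P\ra\E\calG$. The composite $Z\ra P\ra\E\calG$ is $\calG$-homotopic to the inclusion. Let $Z'\subseteq\E\calG$ be the union of the image of $P$ and the image of such a homotopy. It is $\calG$-compact and contains $Z$. By lemma \ref{proper}(2), the maps $Z\ra P\ra Z'$ and the homotopy $Z\times[0,1]\ra Z'$ are proper. We obtain a commutative diagram
\[\xymatrix{
F^n(Z)\ar[r]\ar[d]_{\Lambda} & F^n(P)\ar[r]\ar[d]_{\Lambda}^{\cong} & F^n(Z')\ar[d]_{\Lambda}\\
G^n(Z)\ar[r] & G^n(P)\ar[r] & G^n(Z')
}\]
in which, by homotopy invariance, each row composes to the map induced by $Z\subseteq Z'$.

The image in $G^n(Z')$ of any element of $G^n(Z)$ therefore lies in $\Lambda(F^n(Z'))$. As $Z$ is arbitrary, the map between the limits is surjective. An element of its kernel is represented, for $Z$ large enough, by some $x\in F^n(Z)$ with $\Lambda(x)=0$. Then $x$ maps to zero in $F^n(P)$, and hence in $F^n(Z')$. So the map between the limits is also injective.
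\end{proof}

\begin{rem}
To apply theorem \ref{main} to topological K-theory, one checks that the functors $\kk^\calH_*(-,A|_\calH)$ satisfy the axioms. This rests on their half-exactness on $\calC(\calH)$ \cite[Proposition 7.2, Lemma 7.7]{Tu99} and on the adjunction between induction and restriction (\cite[Theorem 2.3]{BP}, \cite[Section 4]{Mao}). That verification is independent of the proof above, and we do not alter it. With it, the applications in \cite[Sections 5.3--5.5]{Mao} to split injectivity of the assembly map, continuity of topological K-theory and the K\"unneth formula follow as they do there.
\end{rem}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}

\bibitem{BCH} P.~Baum, A.~Connes and N.~Higson. Classifying space for proper actions and $K$-theory of group $C^*$-algebras. In \emph{$C^*$-algebras: 1943--1993}, Contemp. Math. 167, pages 240--291. Amer. Math. Soc., 1994.

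\bibitem{Bla} B.~Blackadar. \emph{$K$-theory for operator algebras}. Second edition, Cambridge University Press, 1998.

\bibitem{Bon} C.~B\"onicke. A going-down principle for ample groupoids and the Baum--Connes conjecture. \emph{Adv. Math.}, 372:107314, 2020. arXiv:1806.00391.

\bibitem{BD} C.~B\"onicke and C.~Dell'Aiera. Going-down functors and the K\"unneth formula for crossed products by \'etale groupoids. \emph{Trans. Amer. Math. Soc.}, 372:8159--8194, 2019. arXiv:1810.04415.

\bibitem{BP} C.~B\"onicke and V.~Proietti. Categorical approach to the Baum--Connes conjecture for \'etale groupoids. \emph{J. Inst. Math. Jussieu}, 23, 2024. arXiv:2202.08067.

\bibitem{CEO} J.~Chabert, S.~Echterhoff and H.~Oyono-Oyono. Going-down functors, the K\"unneth formula, and the Baum--Connes conjecture. \emph{Geom. Funct. Anal.}, 14:491--528, 2004.

\bibitem{Mao} K.~Mao. A going-down principle for \'etale groupoids and the Baum--Connes conjecture. arXiv:2602.19787, 2026.

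\bibitem{Mil} J.~Milnor. Construction of universal bundles, II. \emph{Ann. of Math.}, 63:430--436, 1956.

\bibitem{Seg} G.~Segal. Classifying spaces and spectral sequences. \emph{Publ. Math. IH\'ES}, 34:105--112, 1968.

\bibitem{Tu99} J.-L.~Tu. La conjecture de Novikov pour les feuilletages hyperboliques. \emph{$K$-Theory}, 16:129--184, 1999.

\bibitem{Tu12} J.-L.~Tu. The coarse Baum--Connes conjecture and groupoids. II. \emph{New York J. Math.}, 18:1--27, 2012.

\end{thebibliography}

\end{document}
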